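\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Brd}{Brd}
\DeclareMathOperator{\abrd}{abrd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fe}{Fe}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\cd}{cd}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\GG}{\mathcal G}

\begin{document}

\title[Prescribed Brauer and absolute Brauer $p$-dimensions]{Prescribed
Brauer $p$-dimensions and absolute Brauer $p$-dimensions over an
arbitrary ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field, and let $b_p\le a_p$ be non-negative integers or
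$\infty$, given for each prime $p$. Suppose that $a_p\le 2b_p+1$ whenever
$p=\chr(k)$ or $k$ contains a primitive $p$-th root of unity. We
construct a regular extension $E/k$ with absolute Brauer $p$-dimension
$a_p$ and Brauer $p$-dimension $b_p$, for all $p$. In characteristics $0$
and $2$, the only remaining restriction is $a_2\le 2b_2+1$. This improves
the realization theorems of Chipchakov and answers his questions on
fields with trivial Brauer group. We also show that the inequalities
$b_p\le a_p\le 2b_p+1$ characterize the sequences of those fields over
which every index-preserving variety has a rational point. Whether the
bound $2b_p+1$ holds for all fields with a primitive $p$-th root of unity
remains open; we show that it would answer a question of Koenigsmann for
such fields.
\end{abstract}

\maketitle

{\it Keywords:} Brauer group, Brauer/absolute Brauer $p$-dimension, index
reduction, Weil transfer, Henselian field
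\par\noindent
MSC (2020): 16K50, 12F20 (primary); 12G05, 12J10 (secondary)

\section{\bf Introduction}

Let $E$ be a field and $\PP$ the set of prime numbers. We write $\Br(E)$
for the Brauer group of $E$, $\Br(E)_p$ for its $p$-primary part, and
$\ind(\beta)$, $\exp(\beta)$ for the Schur index and the exponent of
$\beta\in\Br(E)$. The \emph{Brauer $p$-dimension} $\Brd_p(E)$ is the least
integer $n\ge0$ such that $\ind(\beta)$ divides $\exp(\beta)^n$ for all
$\beta\in\Br(E)_p$; it is $\infty$ if there is no such integer. The
\emph{absolute Brauer $p$-dimension} is
$$\abrd_p(E)=\sup\{\Brd_p(R)\colon R\in\Fe(E)\},$$
where $\Fe(E)$ is the set of finite extensions of $E$ inside a separable
closure $E_{\rm sep}$.

The two invariants agree for local and global fields. They differ in
general, as is shown by Auslander's example of a field with trivial Brauer
group which has a finite extension with nontrivial Brauer group (see
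\cite{Se}, Ch.~II, 3.1). The difference matters because $\abrd_p(E)$
bounds $\Brd_p(E(t))$ from below (\cite{Ch3}, Theorem~2.1). Chipchakov
\cite{Ch2} used this to solve Problem~4.4 of \cite{ABGV}: finiteness of
the Brauer dimension need not pass to finitely generated extensions.

Put $\NN_\infty=\NN\cup\{0,\infty\}$. By a \emph{sequence} we shall mean a
family $(a_p,b_p)_{p\in\PP}$ of pairs of elements of $\NN_\infty$ with
$b_p\le a_p$ for each $p$. A field $E$ \emph{realizes} the sequence if
$\abrd_p(E)=a_p$ and $\Brd_p(E)=b_p$ for all $p$. Sequences with $a_2=b_2$
were realized in \cite{Ch2}, Theorem~2.3. The best results known to us are
Theorems~2.1 and 2.2 of \cite{Ch1}, which give a realization in each of
the following cases:

\medskip
(1.1) (a) In characteristic $0$, when $a_2\le 2b_2$.

(b) In characteristic $0$, when there is a set $\Pi\subseteq\PP$ with the
following properties: $2\in\Pi$; if $p\in\Pi$, then
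$a_p=2b_p+1<\infty$ and the prime divisors of $p-1$ lie in $\Pi$; if
$p\notin\Pi$ and the prime divisors of $p-1$ lie in $\Pi$, then
$a_p\le2b_p$.

(c) In characteristic $q>0$, when $a_q\le b_q+1$, $a_p\le 2b_p$ for all
$p\mid q-1$, and $a_p=0$ for every $p$ with $b_p=0$.
\medskip

The fields used in \cite{Ch1} are Henselian, with residue fields of
cohomological dimension at most $1$. One residue field has to serve all
the primes, and its cyclotomic extensions create the links between
different primes seen in (1.1) (b). It was left open whether such links
exist for arbitrary fields. In particular, \cite{Ch1}, Remark~6.5, asks:

\medskip
(1.2) (a) If $\Br(E)=0$, must the sequence of $E$ be of type (1.1) (a) or
(1.1) (b)?

(b) If $\Br(E)=0$ and $\abrd_p(E)\neq0$ for all $p$, must $\abrd_p(E)=1$
for all $p$?
\medskip

We prove a realization theorem in which the primes are independent of one
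another and the ground field is arbitrary. It answers both questions in
the negative.

\section{\bf Statements of the main results}

For a field $k$, let $P(k)$ be the set of primes $p$ such that either
$p=\chr(k)$ or $k$ contains a primitive $p$-th root of unity. For
$p\ne\chr(k)$, we denote such a root in $k_{\rm sep}$ by $\varepsilon_p$.

\begin{theo}\label{main}
Let $k$ be a field and $(a_p,b_p)_{p\in\PP}$ a sequence such that
$a_p\le 2b_p+1$ for every $p\in P(k)$. Then there is a regular extension
$E/k$ with the following properties, for each $p\in\PP$:

{\rm (a)} $\abrd_p(E)=a_p$ and $\Brd_p(E)=b_p$;

{\rm (b)} $\Br(E)$ contains a class of index $p^n$ and exponent $p^m$, for
all integers $m,n$ with $1\le m\le n\le b_pm$;

{\rm (c)} $\Brd_p(R)=a_p$ for some cyclic extension $R/E$. One can take
$[R\colon E]\le3$ if $a_p\le 2b_p+1$, and $R=E(\varepsilon_p)$ otherwise.
\end{theo}

Parts (a) and (b) determine all index-exponent pairs over $E$. Since $E/k$
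is regular, its roots of unity are those of $k$. Taking for $k$ a prime
field, we get:

\begin{coro}\label{prime}
{\rm (a)} Every sequence with $a_2\le 2b_2+1$ is realized by a field of
characteristic $0$.

{\rm (b)} Let $q\in\PP$. Every sequence with $a_p\le2b_p+1$ for all
$p\mid q(q-1)$ is realized by a field of characteristic $q$.
\end{coro}

This covers the three cases of (1.1). In characteristic $0$, it removes
all the conditions that (1.1) (b) puts on odd primes. In characteristic
$q$, it raises the bounds $b_q+1$ and $2b_p$ of (1.1) (c) to $2b_q+1$ and
$2b_p+1$, and it removes the condition at the primes with $b_p=0$. The
roots of unity prescribed in \cite{Ch1}, Theorem~2.2, are obtained by
taking for $k$ a suitable cyclotomic extension of $\QQ$.

Put $P_0=\{2\}$ and $P_q=\{p\in\PP\colon p\mid q(q-1)\}$ for $q\in\PP$.

\begin{coro}\label{trivial}
For each $q\in\PP\cup\{0\}$ there is a field $E$ of characteristic $q$ with
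$\Br(E)=0$, $\abrd_p(E)=1$ for $p\in P_q$, and $\abrd_p(E)=\infty$ for
$p\notin P_q$. It can be chosen so that every transcendental finitely
generated extension $F/E$ has $\Brd_p(F)=\infty$ for all $p\notin P_q$,
and also for $p=q$ if $q>0$.
\end{coro}

The case $q=0$ answers (1.2), because (1.1) (b) forces $a_3\le 2b_3+1$. For
$q=2$ we obtain a field with trivial Brauer group, all of whose
transcendental finitely generated extensions have infinite Brauer
$p$-dimension at every prime.

Our second main result shows that $2b_p+1$ is the exact bound for a
natural class of fields. Call a geometrically integral $E$-variety $X$
\emph{index-preserving} if $\ind(\beta_{R(X)})=\ind(\beta)$ for all
$R\in\Fe(E)$ and $\beta\in\Br(R)$. Call $E$ \emph{index-closed} if every
index-preserving $E$-variety has an $E$-point. Pseudo algebraically closed
fields are index-closed. By Lemma \ref{closure} below, every field $F$ has
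an index-closed regular extension over which all Brauer classes of finite
separable extensions of $F$ keep their indices.

\begin{theo}\label{closed}
{\rm (a)} If $E$ is index-closed, then $\abrd_p(E)\le 2\Brd_p(E)+1$ for
all $p\in\PP$.

{\rm (b)} Let $k$ be any field. A sequence is realized by an index-closed
regular extension of $k$ if and only if $a_p\le 2b_p+1$ for all $p\in\PP$.
\end{theo}

These results fall short of a description of the sequences of all fields.
We do not know whether the hypothesis of Theorem \ref{main} at the primes
of $P(k)$ is necessary. For $p\neq\chr(k)$ this is the question raised
after Theorem~2.1 of \cite{Ch1} (see also \cite{Ch2}, (2.3)), and it stays
open. Theorem \ref{closed} shows that an example violating the bound
cannot be index-closed. In the other direction, Proposition \ref{koen}
shows that a proof of the bound would answer a question of Koenigsmann on
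$p$-closed fields containing $\varepsilon_p$.

Our fields are towers of function fields controlled by index reduction, a
method due to Merkurjev \cite{Me}; see \cite{SV} and \cite{RTY} for its
use in prescribing indices of given algebras. Leep and Merkurjev
\cite{LM} and Min\'a\v c and Wadsworth \cite{MW} applied the method to the
growth of the $u$-invariant in finite extensions. Lemma \ref{double},
which compares a class with a Galois conjugate, is a counterpart for
Brauer dimensions of that line of work, and we do not claim the underlying
idea. At the primes with $a_p>2b_p+1$ we use Henselian fields of the kind
studied in \cite{Ch1}. The tower is embedded in a separate Henselian field
for each such prime, and this is what makes the primes independent.

Throughout, Brauer groups are written additively, $\beta_R$ is the image
of $\beta$ over an extension $R$, and varieties are geometrically
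integral. We write $\GG_K$ for the absolute Galois group of $K$, $K(p)$
for its maximal $p$-extension, and $[x]$ for the integral part of $x$.
Section 3 collects the results that we quote. Section 4 contains the
lemmas used in the construction. Theorem \ref{main} and its corollaries
are proved in Section 5, and Theorem \ref{closed} in Section 6.

\section{\bf Preliminaries}

When a prime $p$ is fixed, $v_p$ is the $p$-adic valuation of $\ZZ$, and
we put $|\beta|=v_p(\ind(\beta))$. The following facts are standard (see
\cite{GS}, Sect.~4.5).

\medskip
(3.1) (a) $|\beta\pm\gamma|\le|\beta|+|\gamma|$ and $|j\beta|\le|\beta|$
for $\beta,\gamma\in\Br(K)$ and $j\in\ZZ$. The classes $j\beta$ and $\beta$
have the same index if $j$ is prime to $\exp(\beta)$.

(b) $|\beta_R|\le|\beta|\le|\beta_R|+v_p([R\colon K])$ if $R/K$ is finite.

(c) The index is unchanged by field automorphisms and by purely
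transcendental extensions.
\medskip

For a character $\chi\in H^1(K,\QQ/\ZZ)$, let $(\chi,t)$ denote the class
of the cyclic algebra given by $\chi$ and $t$. It is additive in $\chi$.
We need Nakayama's index formula, which holds in every characteristic (see
\cite{JW}, Theorem~5.15).

\medskip
(3.2) Let $\beta\in\Br(K)$, and let $U$ be the compositum of the cyclic
extensions of $K$ defined by characters $\chi_1,\dots,\chi_n$. Then, over
both $K((t_1))\dots((t_n))$ and $K(t_1,\dots,t_n)$,
$$\ind\Big(\beta+\sum_{i=1}^n(\chi_i,t_i)\Big)=[U\colon K]\,\ind(\beta_U).$$

\noindent
The second case follows from the first one and the fact that $U$ splits
every $(\chi_i,t_i)$.

Let $L$ be a finite \'etale $K$-algebra, $\delta\in\Br(L)$ and $r\in\NN$.
Choose an Azumaya $L$-algebra in the class $\delta$ whose degree is a
constant proper multiple $n$ of $r$. We denote by $X(L/K,\delta,r)$ the
Weil transfer to $K$ of its variety of right ideals of reduced dimension
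$r$. This is a projective homogeneous $K$-variety, and its formation
commutes with extension of $K$. It has the following property (see
\cite{Bl} for $L=K$; the general case follows by Weil transfer).

\medskip
(3.3) $X(L/K,\delta,r)$ has a point over an extension $K'/K$ if and only
if the index of $\delta$ over each field factor of $L\otimes_KK'$ divides
$r$. In that case it is rational over $K'$.
\medskip

Let $\Sigma$ be the $\GG_K$-set of $K$-homomorphisms $L\to K_{\rm sep}$.
For a function $i\colon\Sigma\to\{0,\dots,n-1\}$, let $K_i$ be the fixed
field of the stabilizer of $i$ in $\GG_K$, and put
$$\delta^{i}=\sum_{\sigma}i(\sigma)\,
\cor_{K_i\sigma(L)/K_i}\big((\sigma\delta)_{K_i\sigma(L)}\big)\in\Br(K_i).$$
Here $\sigma$ runs through representatives of the $\GG_{K_i}$-orbits in
$\Sigma$, and $\cor$ is the corestriction. The index reduction formula of
Merkurjev, Panin and Wadsworth \cite{MPW} takes the following form for
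$X=X(L/K,\delta,r)$.

\medskip
(3.4) For $\beta\in\Br(K)$, the index of $\beta_{K(X)}$ is the greatest
common divisor, over all $i$, of the numbers
$$T(i)=[K_i\colon K]\cdot\prod_{\sigma\in\Sigma}\frac{r}{\gcd(r,i(\sigma))}
\cdot\ind(\beta_{K_i}+\delta^{i}).$$

\noindent
For $L=K$ this is the formula of \cite{Bl} and \cite{SV}. We use only that
the greatest common divisor divides the index. This part comes from
Panin's computation \cite{Pa} of the $K$-theory of $X$ with coefficients
in $\beta$. Its generators are direct images of twists of the bundles
$\bigotimes_\sigma S^{\lambda_\sigma}(\mathcal U_\sigma)$, where the
$\mathcal U_\sigma$ are the tautological bundles of rank $r$. The rank of
the Schur functor $S^{\lambda}(\mathcal U_\sigma)$ of degree $j$ is
divisible by $r/\gcd(r,j)$.

Finally, let $(K,v)$ be a Henselian field with residue field $\widehat K$.
Let $p\neq\chr(\widehat K)$, and let $\tau(p)$ be the dimension of
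$v(K)/pv(K)$ over $\mathbb F_p$. We quote (3.3), Proposition~5.4 and
Lemma~4.2 of \cite{Ch1}, in the cases that we need.

\medskip
(3.5) (a) The number $\tau(p)$ is unchanged by finite extensions of $K$.

(b) Suppose that $\Br(\widehat K)_p=0$, and that $\tau(p)=0$ or
$\widehat K(p)=\widehat K$. Then $\Brd_p(K)=[\tau(p)/2]$ if
$\varepsilon_p\in\widehat K$, and $\Brd_p(K)=0$ otherwise. Here
$[\infty/2]=\infty$.

(c) If $\varepsilon_p\in K$ and $v(t_1),\dots,v(t_{2n})$ are linearly
independent in $v(K)/pv(K)$, then the sum of the degree $p$ symbols
$(t_{2i-1},t_{2i})$, $1\le i\le n$, has index $p^n$.

\section{\bf Extensions that retain given indices}

The first two lemmas say when the varieties of Section 3 leave an index
unchanged.

\begin{lemm}\label{slope}
Let $p\in\PP$, $m\ge1$, $c\ge0$, and $X=X(L/K,\delta,p^{cm})$, where
$p^m\delta=0$. A class $\beta\in\Br(K)$ keeps its index over $K(X)$ in
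each of the following cases:

{\rm (a)} $\beta\in\Br(K)_\ell$ for a prime $\ell\ne p$;

{\rm (b)} $\beta\in\Br(K)_p$, $c\ge1$, and $|\beta|\le|p^e\beta|+ce$ for
all $e\in\NN$.
\end{lemm}

\begin{proof}
We show that $\ind(\beta)$ divides each number $T(i)$ of (3.4). In case
(a), the class $\delta^i$ is $p$-primary. Hence $T(i)$ is a multiple of
$[K_i\colon K]\ind(\beta_{K_i})$, and so of $\ind(\beta)$.

In case (b), let $e\ge0$ be the least integer such that $p^m$ divides
$p^ei(\sigma)$ for all $\sigma$. Then $e\le m$ and $p^e\delta^i=0$. If
$e\ge1$, some $i(\sigma)$ has valuation $m-e$. The corresponding factor of
the product in $T(i)$ has valuation
$$cm-m+e=ce+(c-1)(m-e)\ge ce.$$
So the product has valuation at least $ce$, which is also true for $e=0$.
By (3.1), $|\beta_{K_i}+\delta^i|\ge|p^e\beta_{K_i}|$, and therefore
$$v_p(T(i))\ge ce+v_p([K_i\colon K])+|p^e\beta_{K_i}|
\ge ce+|p^e\beta|\ge|\beta|.\qedhere$$
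\end{proof}

\begin{lemm}\label{double}
Let $L/K$ be a finite Galois field extension, $g\in\GG(L/K)$, and
$\beta\in\Br(L)_p$. Suppose that $|\beta-g\beta|=|\beta|\le2b+1$ for an
integer $b\ge0$. Let $X=X(K/K,\delta,p^{bm})$, where $m\ge1$,
$\delta\in\Br(K)$ and $p^m\delta=0$. Then $\beta$ keeps its index over
$L(X)$.
\end{lemm}

\begin{proof}
Put $M=|\beta|$. We apply (3.4) over $L$. Here $i$ is a single integer, and
$$T(i)=\frac{p^{bm}}{\gcd(p^{bm},i)}\,\ind(\beta+i\delta_L).$$
If $p^m\mid i$, then $v_p(T(i))\ge M$. Suppose that $v_p(i)\le m-1$. Then
the first factor has valuation at least $b$. This is clear for $b=0$, and
for $b\ge1$ it follows from $bm-m+1\ge b$. Since $g$ fixes $\delta_L$,
$$\beta-g\beta=(\beta+i\delta_L)-g(\beta+i\delta_L),$$
whence $M\le2|\beta+i\delta_L|$. As $[M/2]\le b$, we obtain
$|\beta+i\delta_L|\ge M-[M/2]\ge M-b$. Thus $v_p(T(i))\ge M$ in this case
too.
\end{proof}

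Next we set up the tower. Fix a field $F_0$, an infinite cardinal $\kappa$
not smaller than the cardinality of $F_0$, and the following data:

\medskip
(4.1) (a) a set $\mathcal W$ of pairs $(L,\beta)$, where $L\in\Fe(F_0)$ and
$\beta\in\Br(L)$;

(b) a set $P^*\subseteq\PP$, possibly empty, and for each $p\in P^*$ an
extension $\Omega_p$ of $F_0$ of cardinality greater than $\kappa$.
\medskip

By a \emph{stage} we mean a regular extension $F/F_0$ of cardinality at
most $\kappa$, given with $F_0$-embeddings $F\to\Omega_p$ for $p\in P^*$,
such that $\ind(\beta_{LF})=\ind(\beta)$ for all $(L,\beta)\in\mathcal W$.
Here $LF$ is the field $L\otimes_{F_0}F$. A variety $X$ over a stage $F$ is
\emph{admissible} if:

\medskip
(4.2) (a) $\ind(\beta_{LF(X)})=\ind(\beta)$ for all
$(L,\beta)\in\mathcal W$;

(b) $X\times_F\Omega_p$ is rational over $\Omega_p$ for all $p\in P^*$.

\begin{lemm}\label{closure}
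There is a stage $E$ over which every admissible variety has a rational
point. If $P^*=\varnothing$, then $E$ is index-closed.
\end{lemm}

\begin{proof}
Let $X$ be admissible over a stage $F$, and let $p\in P^*$. Then $X$ is
rational over some subfield $F'$ of $\Omega_p$ that is finitely generated
over $F$. For reasons of cardinality, $\Omega_p$ has infinite transcendence
degree over $F'$. Hence $F'(X)$ embeds in $\Omega_p$ over $F'$, and the
embedding of $F$ extends to $F(X)$. With these embeddings, $F(X)$ is a
stage. The union of a chain of at most $\kappa$ stages with compatible
embeddings is also a stage, since a drop of an index over the union occurs
over a member of the chain.

Given a stage $F_n$, list the varieties over $F_n$, up to isomorphism, as
$X_\lambda$, $\lambda<\kappa$, allowing repetitions. Starting from $F_n$,
we pass through the list by transfinite recursion, taking unions at limit
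ordinals. At step $\lambda$, if $X_\lambda$ is admissible over the current
stage $F$, we replace $F$ by $F(X_\lambda)$. Otherwise we keep $F$. Let
$F_{n+1}$ be the resulting stage, and put $E=\bigcup_{n\ge0}F_n$.

An admissible $E$-variety $X$ descends to a variety $X_\lambda$ over some
$F_n$. Conditions (4.2) for $X$ imply the same conditions for $X_\lambda$
over every stage between $F_n$ and $E$ with the induced embeddings. So the
function field of $X_\lambda$ was adjoined at step $\lambda$, and
$X(E)\neq\varnothing$. If $P^*=\varnothing$, every index-preserving
$E$-variety is admissible, which gives the last assertion.
\end{proof}

The fields $\Omega_p$ are supplied by the following lemma.

\begin{lemm}\label{model}
Let $F'$ be a field, $p\in\PP\setminus P(F')$, $a\in\NN\cup\{\infty\}$, and
$\kappa$ an infinite cardinal. Put $F_0=F'(t_1,t_2,\dots)$, where the $t_i$
are independent variables. There is an extension $\Omega/F_0$ of
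cardinality greater than $\kappa$ such that:

{\rm (a)} $\Br(\Omega)_p=0$, $\abrd_p(\Omega)\le a$, and
$\abrd_\ell(\Omega)=0$ for all primes $\ell\neq p$;

{\rm (b)} for each positive integer $n\le a$, the sum of the degree $p$
symbols $(t_{2i-1},t_{2i})$, $1\le i\le n$, has index $p^n$ over
$\Omega(\varepsilon_p)$.
\end{lemm}

\begin{proof}
Put $I=\{i\in\NN\colon i\le2a\}$. Adjoin to $F'(t_i\colon i\notin I)$ more
than $\kappa$ new variables. In characteristic $0$, pass further to the
function field of the conic $x^2+y^2=-1$. We obtain a regular extension
$C_0/F'$ which is not formally real, and $\varepsilon_p\notin C_0$.

Choose a prime $\pi$ dividing $[C_0(\varepsilon_p)\colon C_0]$. Then
$\pi\ne p$, and a Sylow pro-$\pi$-subgroup of $\GG_{C_0}$ contains an
element $\sigma$ that moves $\varepsilon_p$. Let $C$ be the perfect closure
of the fixed field of $\sigma$. The group $\GG_C$ is a nontrivial procyclic
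pro-$\pi$-group. It is torsion-free by the Artin--Schreier theorem, so
$\GG_C\cong\ZZ_\pi$. Thus $\varepsilon_p\notin C$, and every finite
extension $C'/C$ satisfies $\Br(C')=0$ and $C'(p)=C'$.

Let $\Gamma=\bigoplus_{i\in I}\ZZ_{(p)}$ be ordered lexicographically,
where $\ZZ_{(p)}$ is the localization of $\ZZ$ at $p$. Let
$\Omega=C((\Gamma))$ be the field of Hahn series. For $i\in I$, identify
$t_i$ with the monomial whose exponent is the $i$-th basis vector of
$\Gamma$. This embeds $F_0$ in $\Omega$. The field $\Omega$ is Henselian
with residue field $C$, and it has $\tau(p)=2a$ and $\tau(\ell)=0$ for
$\ell\neq p$. Applying (3.5) (a) and (b) to $\Omega$ and its finite
extensions, we obtain (a) at all primes other than $\chr(\Omega)$. If
$\chr(\Omega)=q>0$, then $q\neq p$. So $\Gamma$ is $q$-divisible, $\Omega$
is perfect, and $\abrd_q(\Omega)=0$. Finally, $\Omega(\varepsilon_p)$ has
value group $\Gamma$, and (b) follows from (3.5) (c).
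\end{proof}

\section{\bf Proof of Theorem \ref{main}}

We first choose the data (4.1). Then we apply Lemma \ref{closure} and
compute the dimensions of the resulting field.

\medskip
{\it Step 1. The initial field.} For each isomorphism class of finite
groups $W$, take a set of variables permuted simply transitively by $W$.
Let $k(\mathbf x)$ be the rational function field in all these variables.
Let $F'\subseteq k(\mathbf x)$ be the compositum of the fields of
invariants of the groups $W$, each acting on its own variables. Then
$F'/k$ is regular, and every finite group is a Galois group over $F'$; this
is Waterhouse's construction \cite{Wa}. Put $F_0=F'(t_1,t_2,\dots)$, and
let $\kappa$ be its cardinality.

Let $P^*=\{p\in\PP\colon a_p>2b_p+1\}$. By hypothesis, $P^*$ does not meet
$P(k)=P(F')$. For $p\in P^*$, let $\Omega_p$ be the field given by Lemma
\ref{model} with $a=a_p$.

\medskip
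{\it Step 2. The set $\mathcal W$.} It consists of pairs of two kinds.

Let $p\in\PP$ and $1\le m\le n\le b_pm$. Write $n=m_1+\dots+m_s$, where
$s\le b_p$, $m_1=m$ and $1\le m_i\le m$. Take a Galois extension of $F'$
with group $\prod_i\ZZ/p^{m_i}\ZZ$ and the standard basis
$\chi_1,\dots,\chi_s$ of its character group. Put
$\gamma=\gamma_{p,n,m}=\sum_i(\chi_i,t_i)\in\Br(F_0)$. By (3.2),
$|p^j\gamma|=\sum_i\max\{m_i-j,0\}$. Hence:

\medskip
(5.1) $\gamma$ has index $p^n$ and exponent $p^m$, and
$|p^j\gamma|\le|p^{j+e}\gamma|+b_pe$ for all $j\ge0$ and $e\ge1$.
\medskip

\noindent
We put all the pairs $(F_0,p^j\gamma_{p,n,m})$, $j\ge0$, in $\mathcal W$.

Now let $p$ be a prime with $b_p<a_p\le2b_p+1$. Then $a=a_p$ is a positive
integer. Put $d=2$ if $p$ is odd, and $d=3$ if $p=2$. Take a Galois
extension of $F'$ whose group is the wreath product
$((\ZZ/p\ZZ)^{a})^d\rtimes\ZZ/d\ZZ$, and let $L'$ be the fixed field of the
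base group. The extension $L'/F'$ is cyclic of degree $d$; let $g$ generate
its group. There are characters $\psi_1,\dots,\psi_a\in
H^1(L',\ZZ/p\ZZ)$ whose conjugates $g^j\psi_i$, $0\le j<d$, are linearly
independent. Put $L_p=L'F_0$ and
$$\beta_p=\sum_{i=1}^{a}(\psi_i-g\psi_i,\,t_i)\in\Br(L_p).$$
Then $p\beta_p=0$, and $|\beta_p|=a_p$ by (3.2). Also
$\sum_{j=0}^{d-1}g^j\beta_p=0$. So $\beta_p-g\beta_p$ equals $2\beta_p$ if
$p$ is odd, and $g^2\beta_p$ if $p=2$. By (3.1), this gives:

\medskip
(5.2) The classes $\beta_p$ and $\beta_p-g\beta_p$ have the same index over
$L_pF$, for every regular extension $F/F_0$.
\medskip

\noindent
We put $(L_p,\beta_p)$ in $\mathcal W$. This completes the choice of the
data. Let $E$ be the stage given by Lemma \ref{closure}. It is a regular
extension of $k$.

\medskip
{\it Step 3. Upper bounds.} Fix $p\in\PP$ and $m\ge1$. Consider the
following $E$-varieties, where in both cases $p^m\delta=0$:

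\medskip
(I) $X(E/E,\delta,p^{b_pm})$, where $b_p<\infty$ and $\delta\in\Br(E)$;

(II) $X(R/E,\delta,p^{a_pm})$, where $a_p<\infty$, $R\in\Fe(E)$ and
$\delta\in\Br(R)$.
\medskip

\noindent
We claim that each such variety $X$ is admissible.

To check (4.2) (a), take $(L,\beta)\in\mathcal W$ and work over $LE$. If
$\beta$ belongs to a prime other than $p$, Lemma \ref{slope} (a) applies.
Suppose that $\beta=p^j\gamma_{p,n',m'}$ for some $j,n',m'$. Then
$b_p\ge1$, and (5.1) remains true over $E$ because $E$ is a stage. So Lemma
\ref{slope} (b) applies, with $c=b_p$ in case (I) and $c=a_p\ge b_p$ in
case (II). There remains $\beta=\beta_p$, for which
$1\le|\beta|=a_p\le2b_p+1$. In case (II) we apply Lemma \ref{slope} (b)
with $c=a_p$. In case (I) we apply Lemma \ref{double} to $L_pE/E$ with
$b=b_p$, using (5.2).

To check (4.2) (b), let $\pi\in P^*$. By (3.3), it suffices to find a point
of $X$ over $\Omega_\pi$. We use Lemma \ref{model} (a). If $\pi\ne p$, then
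the $p$-primary Brauer groups of $\Omega_\pi$ and of its finite separable
extensions vanish, so there is a point. If $\pi=p$, there is a point in
case (I) because $\Br(\Omega_p)_p=0$, and in case (II) because
$\abrd_p(\Omega_p)\le a_p$. The claim is proved.

By the choice of $E$, all varieties (I) and (II) have $E$-points. Taking
$p^m=\exp(\delta)$ and using (3.3), we conclude that $\Brd_p(E)\le b_p$ and
$\abrd_p(E)\le a_p$.

\medskip
{\it Step 4. Lower bounds.} All the classes $p^j\gamma_{p,n,m}$ keep their
indices over $E$. Hence $\gamma_{p,n,m}$ has index $p^n$ and exponent $p^m$
over $E$. This proves (b), and the case $m=1$ gives $\Brd_p(E)=b_p$.

It remains to find $R$ as in (c) with $\Brd_p(R)\ge a_p$. If $a_p=b_p$,
take $R=E$. If $b_p<a_p\le2b_p+1$, take $R=L_pE$. This is cyclic of degree
$2$ or $3$ over $E$, and $\beta_p$ has exponent $p$ and index $p^{a_p}$
over it. If $p\in P^*$, take $R=E(\varepsilon_p)$. It embeds in
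$\Omega_p(\varepsilon_p)$, so the classes of Lemma \ref{model} (b) have
exponent $p$ and index $p^n$ over $R$, for every positive integer
$n\le a_p$. Together with Step 3, this proves (a) and (c). \qed

\medskip
Corollary \ref{prime} follows because $P(\QQ)=P_0$ and
$P(\mathbb F_q)=P_q$.

\begin{proof}[Proof of Corollary \ref{trivial}]
Let $k$ be a rational function field in infinitely many variables over the
prime field of characteristic $q$. Then $P(k)=P_q$. Apply Theorem
\ref{main} with $b_p=0$ for all $p$, $a_p=1$ for $p\in P_q$, and
$a_p=\infty$ for $p\notin P_q$. If $q>0$, then $[E\colon E^q]=\infty$,
since $E/k$ is separable. By \cite{Ch2}, Proposition~2.1 (b), (c), a
transcendental finitely generated extension $F/E$ has $\Brd_p(F)=\infty$
if $\abrd_p(E)=\infty$, and also if $p=\chr(E)$ and
$[E\colon E^p]=\infty$. This gives the last assertion.
\end{proof}

\section{\bf Proof of Theorem \ref{closed}, and the remaining range}

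Part (b) follows from part (a) and Section 5. Indeed, if $a_p\le2b_p+1$ for
all $p$, then $P^*=\varnothing$, and the field $E$ constructed there is
index-closed by Lemma \ref{closure}.

We prove (a). Let $E$ be index-closed, fix $p$, and suppose that
$b=\Brd_p(E)<\infty$ and $\abrd_p(E)>2b+1$. For $\mu\in\NN$, one has
$\abrd_p(E)\le\mu$ as soon as all classes of exponent $p$ over the fields
of $\Fe(E)$ have index at most $p^\mu$ (\cite{Ch2}, Lemma~4.1). Hence there
are $L_0\in\Fe(E)$ and $\beta_0\in\Br(L_0)$ with $p\beta_0=0$ and
$|\beta_0|\ge2b+2$. We shall find a class $\beta$ and an index-preserving
variety whose rational points would lower the index of $\beta$.

\medskip
{\it Step 1. A class of maximal index.} Let $N/E$ be the Galois closure of
$L_0/E$. For a field $R$ between $E$ and $N$, let $\mathcal M(R)$ be the
subgroup of $\Br(R)$ generated by the classes
$$\cor_{R'/R}\big((\sigma\beta_0)_{R'}\big),\qquad
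\sigma\in\GG(N/E),\quad R\,\sigma(L_0)\subseteq R'\subseteq N.$$
These groups are killed by $p$ and finite. By the double coset formula,
the family $\mathcal M$ is stable under restriction, corestriction and
conjugation. Among all $L$ and all $\beta\in\mathcal M(L)$, choose a pair
for which $M=|\beta|$ is greatest. Then $M\ge2b+2$. Put $s=M-b-1$, so that
$2s\ge M$.

\medskip
{\it Step 2. A generic class.} Let $W=(\ZZ/p\ZZ)^{b+1}$ permute a set
$\mathbf y$ of variables simply transitively, and let
$\chi_1,\dots,\chi_{b+1}$ be a basis of its character group. Put
$$Q=E(\mathbf y)^W(t_1,\dots,t_{b+1}),\qquad
\delta=\sum_{i=1}^{b+1}(\chi_i,t_i)\in\Br(Q).$$
The extension $Q/E$ is regular and finitely generated, and $p\delta=0$. For
$K\in\Fe(E)$, the field $KQ$ lies in a purely transcendental extension of
$K$. So every $\gamma\in\Br(K)$ keeps its index over $KQ$. By (3.2), we
also have over $KQ$:

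\medskip
(6.1) $|\gamma+j\delta|=|\gamma|+b+1$, whenever $p\nmid j$.
\medskip

Let $X=X(LQ/Q,\,\beta+\delta,\,p^s)$.

\medskip
{\it Step 3. No index drops.} We show that, for $K\in\Fe(E)$, every
$\gamma\in\Br(K)$ keeps its index over $KQ(X)$. We may assume that $\gamma$
is primary. By Lemma \ref{slope} (a), only the case $\gamma\in\Br(K)_p$
needs an argument.

Apply (3.4) over $KQ$. The set $\Sigma$ is identified with the set of
$E$-embeddings $L\to E_{\rm sep}$. For a function $i$ on $\Sigma$, let
$E_i\subseteq N$ and $\beta^i\in\Br(E_i)$ be defined relative to $L/E$ as in
Section 3. Then $\beta^i\in\mathcal M(E_i)$, so $|\beta^i|\le M$. Put
$K'=KE_i$ and $j=\sum_{\sigma\in\Sigma}i(\sigma)$. The field attached to $i$
over $KQ$ is $K'Q$, which has degree $[K'\colon K]$. The attached class is
the restriction of $\beta^i+j\delta$. Let $u$ be the number of
$\sigma\in\Sigma$ with $p\nmid i(\sigma)$. Put $\epsilon=1$ if $p\nmid j$,
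and $\epsilon=0$ otherwise. By Step 2,
$$v_p(T(i))\ge v_p([K'\colon K])+us+\epsilon(b+1)
+|\gamma_{K'}+\beta^i_{K'}|.$$

If $u=0$, then $\beta^i=0$. If $u=1$, then $\epsilon=1$ and
$us+\epsilon(b+1)=M$. If $u\ge2$, then $us\ge M$. In all three cases
$us+\epsilon(b+1)\ge|\beta^i|$. By (3.1), it follows that
$$v_p(T(i))\ge v_p([K'\colon K])+|\gamma_{K'}|\ge|\gamma|,$$
as required.

\medskip
{\it Step 4. Specialization.} The field $Q(X)$ is regular and finitely
generated over $E$, so it is the function field of an affine $E$-variety
$Z$. By (3.3), the index of $\beta+\delta$ over $LQ(X)$ divides $p^s$. After
shrinking $Z$, we may assume that $\delta$ extends to a class
$\tilde\delta\in\Br(Z)$ with $p\tilde\delta=0$, and that
$\beta+\tilde\delta$ is represented on $Z\times_EL$ by an Azumaya algebra of
degree $p^s$. By Step 3, $Z$ is index-preserving. Hence it has a point
$z\in Z(E)$.

The class $\delta_0=\tilde\delta(z)\in\Br(E)$ is killed by $p$, so
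$|\delta_0|\le b$. Moreover, $|\beta+(\delta_0)_L|\le s$. Therefore
$M=|\beta|\le s+b=M-1$. This contradiction proves Theorem \ref{closed}.
\qed

\medskip
Koenigsmann asked whether $\cd_p(\GG_{K(p)})\le1$ for every field $K$; see
\cite{CGR}, Sect.~9, where the question is discussed together with a
conjecture of Bogomolov. To our knowledge it is open. Our last result shows
that a counterexample containing $\varepsilon_p$ would violate the bound
$a_p\le2b_p+1$ for every finite value of $b_p$.

\begin{prop}\label{koen}
Let $K$ be a field containing a primitive $p$-th root of unity, such that
$K(p)=K$ and $\cd_p(\GG_K)\ge2$. Then for each integer $b\ge0$ there is an
extension $E/K$ with $\Brd_p(E)=b$ and $\abrd_p(E)\ge2b+2$.
\end{prop}

\begin{proof}
There are $K_1\in\Fe(K)$ and $\beta\in\Br(K_1)$ of exponent $p$ (\cite{Se},
Ch.~II, 2.3). Put $n=2b+1$, and choose $d\ge5$ such that the alternating
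group $A_d$ contains a subgroup $W\cong(\ZZ/p\ZZ)^n$. Let
$K_0=K(x_1,\dots,x_d)^{A_d}$. Embed $K(x_1,\dots,x_d)$ in the Hahn series
field $\Omega=K((\QQ^d))$, sending the $x_i$ to independent monomials.
Since $K^*$ is $p$-divisible, so is $\Omega^*$. By Kummer theory, $\Omega$
contains a copy $K'$ of $K_0(p)$.

Put $N=K_1K'(x_1,\dots,x_d)\subseteq K_1((\QQ^d))$. The latter field is
Henselian with residue field $K_1$, so $\beta_N\ne0$. The extension
$K_1K'/K_1K_0$ is Galois with a pro-$p$ group, and $A_d$ is simple and
nonabelian. Hence $N/K_1K'$ is Galois with group $A_d$. Let $R=N^W$, and let
$\chi_1,\dots,\chi_n$ be a basis of the character group of $\GG(N/R)=W$.

Take $E=K'((t_1))\dots((t_n))$. We have $K'(p)=K'$, so $\Br(K')_p=0$ by the
Merkurjev--Suslin theorem. By (3.5) (b), $\Brd_p(E)=[n/2]=b$. The field
$R((t_1))\dots((t_n))$ is a finite separable extension of $E$. By (3.2), the
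class $\beta_R+\sum_i(\chi_i,t_i)$ over it has index
$p^n\ind(\beta_N)\ge p^{2b+2}$, and its exponent is $p$.
\end{proof}

\end{document}
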